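\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cer}{{\mathbb{S}^1}}
\newcommand{\sph}{{\mathbb{S}^2}}
\newcommand{\Derb}{\mathsf{D}^{\mathrm{b}}}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\RR}{\mathrm{R}}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\newcommand{\SSi}{\mathrm{SS}}
\newcommand{\dSS}{\dot{\mathrm{SS}}}
\newcommand{\dT}{\dot{T}}
\newcommand{\muhom}{\mu hom}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\step}{\medskip\noindent}

\title{A short proof of the three cusps theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

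\begin{abstract}
We give a short proof of Guillermou's theorem, conjectured by Arnol'd, that a
generic front on the $2$-sphere has at least three cusps if its Legendrian lift
is isotopic to a fiber of the projectivized cotangent bundle. We use two
properties of the sheaf attached to the front. One concerns its indecomposable
summands over a disc, the other its direct image twisted by a local system with
transcendental monodromy.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proof of the following statement,
which is Theorem~\ref{thm:main} below: if a Legendrian knot in $PT^*\sph$ is
Legendrian isotopic to a fiber, and its front has only cusps and double points as
singularities, then this front has at least three cusps.

The question comes from Arnol'd~\cite{A96}. It is the projective dual of a
conjectural extension of M\"obius' theorem on the three inflection points of a
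perturbed projective line. Chekanov and Pushkar'~\cite{CP05} settled the case of
fronts in the plane. The case of the sphere, which contains those of $\R^2$ and
$\R\mathbb{P}^2$, is due to Guillermou~\cite{G16}, who gave a revised account
in~\cite[Part~8]{G23}.

\smallskip

Guillermou's method relies on the microlocal theory of sheaves~\cite{KS90}.
By~\cite{GKS12} the isotopy deforms a skyscraper sheaf into a simple sheaf $F$
whose microsupport is the circle $\Lambda$ of coorientations of the front. He
observes that $F$ is self-dual and deduces that its direct image by a height
function $q$ has a skyscraper summand. This singles out a point where the front
is tangent to a level circle. On a nearby level circle $F$ splits into local
systems and interval sheaves, which we call bars, and the two ends of a
half-closed bar are separated by cusps. If there is only one cusp, he deforms $F$
by a Mayer--Vietoris construction along this circle. In~\cite{G16} this
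contradicts a count of isomorphism classes. In~\cite{G23} the count is replaced
by the vanishing of $\Hom(F,F[1])$. We borrow all these ideas, as well as the
scalars $u^\mu_p$ which he attaches to an endomorphism $u$ of $F$.

The hard part of that proof is to see that the deformation is not trivial. It
requires a supply of ``linked points'' of $\Lambda$. Since the levels of $q$ are
circles, these points are found by following the monodromy of the local systems
from one level to another. We replace this part by two observations.

\smallskip

The first one (Proposition~\ref{prop:disc}) concerns a disc $\Omega$ and an
\emph{indecomposable} summand $G$ of $F|_\Omega$. If $\Hom(F,F[1])=0$, the two
ends of a bar of $F|_{\partial\Omega}$ cannot separate the microsupport of $G$
inside $\Lambda$. The reason is that $\End(G)$ is a local ring.

The second one is that we should tensor $F$ with a local system whose monodromy
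is an \emph{indeterminate} $\lambda$ before taking the direct image. A skyscraper
summand still exists, for parity reasons (Proposition~\ref{prop:sky}). But the
successive turns of a bar around the circle now carry different powers of
$\lambda$ and cannot cancel. It follows that the bars leaving the tangent point
are half-closed, with one obvious exception (Proposition~\ref{prop:half}).

To conclude, we take for $\Omega$ a sublevel set of $q$ and for $G$ the summand
responsible for the skyscraper. With only one cusp, the half-closed bars cut off
all of $\Lambda$ except the conormal of a small arc. Then $G$ is the constant
sheaf on this arc, whose direct image has no skyscraper summand.

We thus need no linked points, no Jordan blocks, no normal form at the tangent
point and no perturbation of $\Lambda$ (compare \S\S5, 6 and 9--12
of~\cite{G16}\footnote{Our detailed comparison is with~\cite{G16}. What we say of
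the proof in~\cite{G23} is from recollection.}). No result of~\cite{G16}
or~\cite{G23} is used. We quote only general sheaf theory from~\cite{KS90}, the
invariance theorem of~\cite{GKS12}, and the classical description of the
representations of quivers of type $A$ and $\tilde A$.

Two other precedents should be mentioned. The pairing of points of a front by
bars is the sheaf counterpart of the pseudo-involutions, or rulings,
of~\cite{CP05} (see~\cite{STZ17}). Twisting by an indeterminate is the basic
device of Novikov homology, whose relation with bars is studied in~\cite{BH17}.
Twists also occur in~\cite{G16}, where they are chosen to detect the local
systems; ours makes them acyclic.

\medskip

Sections~\ref{sec:micro} and~\ref{sec:dim1} contain reminders and our hypotheses
on $F$. The two observations are proved in Sections~\ref{sec:disc}
and~\ref{sec:twist} and combined in Section~\ref{sec:onecusp}. In
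Section~\ref{sec:proof} we construct $F$ from the isotopy.

\section{Microsupport and simple sheaves}
\label{sec:micro}

We fix a field $\kk$. A \emph{sheaf} on a manifold $M$ is an object of the
bounded derived category $\Derb(\kk_M)$, and $\DD$ is the Verdier duality. The
dimension of a complex of vector spaces is the total dimension of its cohomology.
We write $\dT^*M$ for $T^*M$ minus the zero section and $p\mapsto p^a$ for the
antipodal map. For a function $\phi$ defined near $x\in M$ we set
\[
m_{x,\phi}(F)=(\rsect_{\{\phi\geq\phi(x)\}}F)_x .
\]
The microsupport $\SSi(F)$ is the closure of the set of covectors $d\phi_x$ with
$m_{x,\phi}(F)\not\simeq0$, and $\dSS(F)=\SSi(F)\cap\dT^*M$. We use the bifunctor
$\muhom$ of~\cite{KS90}, which takes values in sheaves on $T^*M$.

\begin{theorem}[{\cite[\S\S2.7, 5.4, 6.1]{KS90}}]
\label{thm:SS}
Let $F,G\in\Derb(\kk_M)$.
\begin{itemize}
\item[(i)] We have $\SSi(\DD F)\subset\SSi(F)^a$. If $Y$ is a cooriented
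hypersurface and $\dSS(F)\cap T^*_YM=\emptyset$, then
$\DD(F|_Y)\simeq(\DD F)|_Y[-1]$.
\item[(ii)] If $\dSS(F)=\emptyset$, then $F$ is locally constant. If
$M=Y\times\R$ and $\SSi(F)\subset T^*Y\times T^*_\R\R$, then $F$ is the inverse
image of a sheaf $F_0$ on $Y$, and $\SSi(F)=\SSi(F_0)\times T^*_\R\R$.
\item[(iii)] The support of $\muhom(F,G)$ is contained in $\SSi(F)\cap\SSi(G)$,
with equality if $F=G$.
\end{itemize}
\end{theorem}

Simple sheaves are defined in~\cite[Definition~7.5.4]{KS90}. In the next
statement $\Derb(\kk_M;p)$ is the quotient of $\Derb(\kk_M)$ by the sheaves whose
microsupport does not contain $p$.

\begin{theorem}[{\cite[\S7.5]{KS90}}]
\label{thm:simple}
Let $\Lambda\subset\dT^*M$ be a closed connected conic Lagrangian submanifold and
let $F$ be a sheaf with $\dSS(F)\subset\Lambda$.
\begin{itemize}
\item[(i)] If $\Lambda$ coincides with a conormal bundle $T^*_YM$ near
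$p\in\Lambda$, then $F$ is simple at $p$ if and only if it is isomorphic in
$\Derb(\kk_M;p)$ to a shift of $\kk_Y$.
\item[(ii)] If $F$ is simple at one point of $\Lambda$, it is simple at every
point. In this case $\muhom(F,F)|_{\dT^*M}\simeq\kk_\Lambda$, and $m_{x,\phi}(F)$
has dimension $1$ whenever the graph of $d\phi$ meets $\Lambda$ transversally at
$d\phi_x$.
\end{itemize}
\end{theorem}

\subsection*{Hypotheses on $\Lambda$ and $F$}
Until the end of Section~\ref{sec:onecusp} we consider a Legendrian knot in
$PT^*\sph=\dT^*\sph/\R^\times$ whose preimage $\Lambda\subset\dT^*\sph$ is
connected. We assume that its front $C\subset\sph$ has only cusps and double
points as singularities. We identify conic subsets of $\dT^*\sph$ with their
quotients by the positive scalars. Thus $\Lambda$ is a circle on which the
antipodal map acts freely. Over each cusp of $C$ there are two points of
$\Lambda$, which we call \emph{cusp points}.

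\begin{lemma}
\label{lem:odd}
The number of cusps of $C$ is odd.
\end{lemma}
\begin{proof}
We orient $\sph$ and $C$. A covector moving along $\Lambda$ points to the left or
to the right of $C$, and it changes side exactly at the cusp points. An arc of
$\Lambda$ from a generic point $p$ to $p^a$ passes once over each cusp, and $p$
and $p^a$ point to opposite sides.
\end{proof}

We also consider $F\in\Derb(\kk_\sph)$ such that
\begin{equation}
\label{eq:hyp}
\left\{
\begin{aligned}
&\text{(a) $\dSS(F)=\Lambda$ and $F$ is simple along $\Lambda$,}\\
&\text{(b) $\DD F\simeq F$,}\\
&\text{(c) $\Hom(F,F[1])=0$.}
\end{aligned}
\right.
\end{equation}
Let $p\in\Lambda$ be a point over $x$ which is not a cusp point. Let $Y$ be the
corresponding branch of $C$ and $\phi$ a local equation of $Y$ with $d\phi_x=p$.
We have $F\simeq\kk_Y[-d(p)]$ in $\Derb(\kk_\sph;p)$ for some integer $d(p)$, so
that
\begin{equation}
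\label{eq:degree}
m_{x,\phi}(F)\simeq\kk[-d(p)].
\end{equation}
Microsupports are closed, so an isomorphism at $p$ persists at nearby points.
Hence \emph{$d$ is constant on every arc of $\Lambda$ without cusp points.}

\begin{lemma}
\label{lem:constr}
The sheaves $H^jF$ are locally constant on $\sph\setminus C$ and on the smooth
part of $C$. All stalks of $F$ are finite dimensional.
\end{lemma}
\begin{proof}
The first assertion follows from Theorem~\ref{thm:SS}~(ii). For the second, we
recall that an infinite dimensional vector space has strictly smaller dimension
than its dual. If $x\notin C$, then~(b) gives $F_x\simeq F_x^*[2]$, so $F_x$ is
finite dimensional. If $x$ is a smooth point of $C$, then by~\eqref{eq:degree} the
map from $F_x$ to a nearby stalk off $C$ has a cone of dimension $1$. If $x$ is a
singular point, the cone of $F_x^*\simeq(\rsect_{\{x\}}F)_x\to F_x$ is the
cohomology of $F$ on a small circle around $x$. This is finite dimensional by the
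previous cases, hence so is $F_x$.
\end{proof}

Thus $F$ is constructible for any finite triangulation of $\sph$ whose
$1$-skeleton contains $C$. The sheaves which are constructible for a given
triangulation form the bounded derived category of finite dimensional
representations of the poset of simplices~\cite[\S8.1]{KS90}. We use two standard
consequences. First, such a sheaf is a finite direct sum of indecomposable ones,
and these have local endomorphism algebras. Second, its dual and its cohomology
on (or with support in) a subcomplex are computed by finite complexes, hence
commute with extensions of the field $\kk$.

\section{Constructible sheaves in dimension $1$}
\label{sec:dim1}

We call a sheaf on $\R$ or $\cer$ constructible if it has finite dimensional
stalks and is locally constant outside a finite set. Its cohomology sheaves are
then representations of a quiver of type $A$ or $\tilde A$. Since the groups
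$\mathrm{Ext}^i$ between them vanish for $i\geq2$, it is the sum of its shifted
cohomology sheaves. The classification of these representations, due to
Gabriel~\cite{Ga72}, Nazarova~\cite{N73} and Donovan--Freislich~\cite{DF73}, reads
as follows (see also~\cite{KS18} and~\cite[\S4]{BD13}). It holds over any field.
We let $e\colon\R\to\cer$ be the universal covering.

\begin{theorem}
\label{thm:bars}
A constructible sheaf on $\R$ is a finite direct sum of sheaves $\kk_I[j]$, where
$I$ is a nonempty interval and $j\in\Z$. The list of the pairs $(I,j)$ is unique
up to order.

A constructible sheaf on $\cer$ is a finite direct sum of shifted local systems
and of sheaves $e_*\kk_I[j]$, where $I$ is a nonempty bounded interval.
\end{theorem}

A \emph{bar} of a sheaf is any direct summand $B$ of the form $\kk_I[j]$ or
$e_*\kk_I[j]$. A bounded bar is closed, open or half-closed according to the type
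of $I$. We regard its two \emph{ends} as covectors, pointing into $I$ at a closed
end and out of $I$ at an open end. If $I$ is a point, we call $B$ a
\emph{skyscraper}; it is a closed bar with two opposite ends. The definition of
$m_{x,\psi}$ gives, for a local coordinate $\psi$ at $x$:
\begin{equation}
\label{eq:ends}
\parbox{0.82\textwidth}{$m_{x,\psi}(B)$ has one basis vector for each end of $B$
equal to $d\psi_x$. Its degree is $-j$ for a closed end and $1-j$ for an open
end.}
\end{equation}
The duality $\DD$ sends a skyscraper to a skyscraper. On the other bars it turns
closed ends into open ends and conversely.

\smallskip

A \emph{transverse circle} is an embedded circle $\gamma\subset\sph$ which avoids
the singular points of $C$ and is transverse to $C$. It has a tubular
neighborhood $r\colon N\simeq\gamma\times\R\to\gamma$ in which $C$ is a union of
fibers. By Theorem~\ref{thm:SS}~(ii),
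\begin{equation}
\label{eq:collar}
F|_N\simeq r^{-1}(F|_\gamma),
\end{equation}
and $\dSS(F|_\gamma)$ is identified with the finite set of points of $\Lambda$
over $\gamma$. In particular the ends of the bars of $F|_\gamma$ are points of
$\Lambda$.

\begin{lemma}
\label{lem:ends}
Let $\gamma$ be a transverse circle. Every point of $\Lambda$ over $\gamma$ is an
end of a bar of $F|_\gamma$. The two ends $p,p'$ of a bar are distinct. If the bar
is half-closed, each component of $\Lambda\setminus\{p,p'\}$ contains a cusp
point.
\end{lemma}
\begin{proof}
Let $p\in\Lambda$ lie over $x\in\gamma$ and let $\psi$ be a coordinate on $\gamma$
with $d(\psi\circ r)_x=p$. By~\eqref{eq:degree} and~\eqref{eq:collar} we have
$m_{x,\psi}(F|_\gamma)\simeq\kk[-d(p)]$. Local systems do not contribute to
$m_{x,\psi}$, so the first two assertions follow from Theorem~\ref{thm:bars}
and~\eqref{eq:ends}. For a half-closed bar, \eqref{eq:ends} gives
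$d(p)\neq d(p')$, which implies the last assertion.
\end{proof}

\section{Indecomposable summands over a disc}
\label{sec:disc}

Let $U\subset\sph$ be open and let $u\in\End(F|_U)$. Through the second argument
of $\muhom$, it acts on $\muhom(F,F)|_{\dT^*U}\simeq\kk_{\Lambda\cap T^*U}$. This
action is the multiplication by a locally constant function $p\mapsto u^\mu_p$ on
$\Lambda\cap T^*U$. The map $u\mapsto u^\mu$ is a morphism of $\kk$-algebras and
commutes with restriction.

If $\varepsilon$ is a projector onto a direct summand $G$ of $F|_U$, then
\begin{equation}
\label{eq:proj}
\text{$\varepsilon^\mu$ is the characteristic function of $\dSS(G)$.}
\end{equation}
Indeed, $\varepsilon^\mu$ is a projector onto $\muhom(F|_U,G)|_{\dT^*U}$. This
sheaf has $\muhom(G,G)|_{\dT^*U}$ as a direct summand, so its support is $\dSS(G)$
by Theorem~\ref{thm:SS}~(iii).

The next proposition is the only place where we use~\eqref{eq:hyp}~(c).

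\begin{proposition}
\label{prop:disc}
Let $\Omega\subset\sph$ be an open disc bounded by a transverse circle $\gamma$.
Let $G$ be an indecomposable direct summand of $F|_\Omega$ and let $p,p'$ be the
ends of a bar $B$ of $F|_\gamma$. Then $\dSS(G)$ is contained in one component of
$\Lambda\setminus\{p,p'\}$.
\end{proposition}
\begin{proof}
(i) With $N$ as in~\eqref{eq:collar} we set $U=\Omega\cup N$ and
$V=(\sph\setminus\Omega)\cup N$, so that $U\cap V=N$. The Mayer--Vietoris sequence
of $\RR\mathcal{H}om(F,F)$ gives the exact sequence
\[
\End(F|_U)\oplus\End(F|_V)\longrightarrow\End(F|_N)
\longrightarrow\Hom(F,F[1])=0 .
\]
Hence a projector of $F|_N$ onto $r^{-1}B$ can be written $u|_N-v|_N$, with
$u\in\End(F|_U)$ and $v\in\End(F|_V)$. By~\eqref{eq:proj} the function
$u^\mu-v^\mu$ equals $1$ at $p$ and $p'$, and $0$ at the other points of $\Lambda$
over $\gamma$.

We define $f\colon\Lambda\to\kk$ by $f=u^\mu$ over $\Omega$ and $f=v^\mu$ over
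$\sph\setminus\Omega$. Then $f$ is locally constant on $\Lambda\setminus\{p,p'\}$
and it jumps at $p$. So it takes different values on the two components of
$\Lambda\setminus\{p,p'\}$.

\step(ii) It remains to see that $f$ is constant on $\dSS(G)$. Let $\varepsilon$
be a projector of $F|_\Omega$ onto $G$. The algebra
$\End(G)=\varepsilon\End(F|_\Omega)\varepsilon$ is local, because the extension of
$G$ by zero is constructible and indecomposable. By~\eqref{eq:proj}, each
$\xi\in\dSS(G)$ gives a unital morphism of $\kk$-algebras $\End(G)\to\kk$,
$w\mapsto w^\mu_\xi$. A local algebra has at most one such morphism. Hence
$f(\xi)=u^\mu_\xi=(\varepsilon\,u|_\Omega\,\varepsilon)^\mu_\xi$ does not depend on
$\xi\in\dSS(G)$.
\end{proof}

\section{Twisted direct image}
\label{sec:twist}

We remove from $\sph$ two points outside $C$ and identify the complement $M$ with
$\cer\times\R$. Let $q\colon M\to\R$ be the projection and $y$ the coordinate on
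$\R$. For a generic identification the following holds.
\begin{itemize}
\item[-] We have $dq\notin\Lambda$ at the singular points of $C$.
\item[-] On the smooth part of $C$, the function $q$ has finitely many critical
points, all nondegenerate. We call them \emph{tangent points}.
\item[-] The singular points and the tangent points lie on pairwise distinct
levels of $q$.
\end{itemize}
The local extrema of $q$ along the closed curve $C$ are the cusps and the tangent
points, and their total number is even. By Lemma~\ref{lem:odd}, \emph{the number
of tangent points is odd.}

Let $\K=\kk(\lambda)$ be the field of rational functions in one variable. Let $L$
be the local system of $\K$-vector spaces on $M$ with rank $1$ and monodromy
$\lambda$. We set
\[
E(G)=\RR q_*(G\otimes_\kk L),
\]
where $G$ is $F|_M$, or more generally a direct summand of the restriction of $F$
to the preimage of an open interval. This is a sheaf of $\K$-vector spaces on the
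interval. Its stalks are finite dimensional, since each level of $q$ meets $C$ in
a finite set.

As $q$ is proper, $m_{y_0,\pm y}(E(G))$ is the cohomology of $q^{-1}(y_0)$ with
coefficients in $(\rsect_{\{\pm(q-y_0)\geq0\}}G)\otimes L$. The stalk of this
sheaf at a point $x$ of the level is $m_{x,\pm q}(G)\otimes\K$, which vanishes
unless $x$ is a tangent point. Hence $E(G)$ is locally constant outside the images
of the tangent points, and for a tangent point $z$ we have
\begin{equation}
\label{eq:morse}
m_{q(z),\pm y}(E(G))\simeq m_{z,\pm q}(G)\otimes_\kk\K .
\end{equation}

\begin{proposition}
\label{prop:sky}
There exists a tangent point $z$ such that, near $q(z)$, the sheaf $E(F)$ is the
direct sum of a skyscraper at $q(z)$ and a constant sheaf.
\end{proposition}
\begin{proof}
(i) The sheaf $F$ is constant near the two removed points and $L$ is acyclic on
each level circle. So $E(F)$ has compact support and its bars are bounded. By
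Theorem~\ref{thm:simple}~(ii), the complexes~\eqref{eq:morse} have dimension $1$
for $G=F$. By~\eqref{eq:ends} there are thus exactly two ends of bars over each
value $q(z)$, and there are none elsewhere. Hence the number of bars in a
decomposition of $E(F)$ equals the number of tangent points, which is odd.

\step(ii) Since $\DD F\simeq F$, the Verdier dual of $E(F)$ over $\K$ is
$\RR q_*(F|_M\otimes L^{-1})$. We obtain $L^{-1}$ from $L$ by letting $\K$ act
through its automorphism $\lambda\mapsto\lambda^{-1}$. This change of scalars
commutes with $\RR q_*$ and preserves the isomorphism class of each $\K_I[j]$.
Therefore $\DD E(F)\simeq E(F)$.

\step(iii) By the uniqueness in Theorem~\ref{thm:bars}, for $a<b$ there are as
many bars on $[a,b]$ as on $\mathopen]a,b\mathclose[$, and as many on
$[a,b\mathclose[$ as on $\mathopen]a,b]$. So the number of bars of positive length
is even, and by~(i) some bar is a skyscraper. It lies at a value $q(z)$ and
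accounts for both ends over this value. The other bars are therefore constant
near $q(z)$.
\end{proof}

We fix such a point $z$. After an affine change of $y$, we can assume that
$q(z)=0$, that $q^{-1}([-1,1])$ contains no singular point and no other tangent
point, and that there are coordinates $(x,y)$ around $z$, with $y=q$, defined near
the box
\[
W=\{|x|\leq2,\ |y|\leq1\},\qquad\text{in which}\qquad C=\{y=x^2\}.
\]
Then $\gamma=q^{-1}(1)$ is a transverse circle. We set $J=W\cap\gamma$ and
$\alpha=\{(x,x^2);\ |x|<1\}$. The two coorientations of $\alpha$ are open arcs $P$
and $P^a$ of $\Lambda$, with disjoint closures. Their four endpoints lie
over~$\gamma$.

\begin{proposition}
\label{prop:half}
Let $B$ be a bar of $F|_\gamma$ with ends $p,p'$, where
$p\in\partial P\cup\partial P^a$. Then $B$ is half-closed, or
$\{p,p'\}=\partial P$, or $\{p,p'\}=\partial P^a$.
\end{proposition}
\begin{proof}
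(i) By Theorem~\ref{thm:SS}~(i) we have $\DD(F|_\gamma)\simeq F|_\gamma[-1]$. If
$B$ is open, then $\DD(B)[1]$ is a closed bar of $F|_\gamma$ with the antipodal
ends. So it is enough to treat the case $B=e_*\kk_I[j]$ with $I$ closed.

\step(ii) We trivialize $L$ on $W$. We number the components $J_n$, $n\in\Z$, of
$e^{-1}(J)$ so that some global section of $e^{-1}L$ equals $\lambda^n$ on $J_n$
for all $n$. The restriction of this section to $I$ defines a class
\[
s\in H^0(I;e^{-1}L)\simeq H^{-j}(\gamma;B\otimes L)
\subset H^{-j}(\gamma;F\otimes L).
\]
We set $I_n=e(I\cap J_n)\subset J$. Then $B|_J=\bigoplus_n\kk_{I_n}[j]$ and we have
the finite sum
\[
s|_J=\sum_n s_n\otimes\lambda^n\quad\text{in}\quad H^{-j}(J;F)\otimes_\kk\K,
\]
where $s_n$ is the unit section of the direct summand $\kk_{I_n}[j]$ of $F|_J$.
The germ of $s_n$ is nonzero exactly at the points of $I_n$.

\step(iii) By Proposition~\ref{prop:sky} the restriction map
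$H^{-j}([-1,1];E(F))\to H^{-j}(E(F)_1)$ is surjective. So $s$ extends to
$q^{-1}([-1,1])$, and $s|_J$ extends to $W$. In other words,
$\sum_n s_n\otimes\lambda^n$ vanishes in $Q\otimes_\kk\K$, where $Q$ is the
cokernel of $H^{-j}(W;F)\to H^{-j}(J;F)$. The powers of $\lambda$ are linearly
independent over $\kk$. Hence \emph{each} $s_n$ extends to $W$.

\step(iv) The sheaf $H^{-j}F$ is locally constant on each of the three connected
subsets $\{y>x^2\}$, $\{y=x^2\}$, $\{y<x^2\}$ of $W$. The set where an extension of
$s_n$ has a nonzero germ is a union of some of them. Hence $I_n$ is invariant by
$x\mapsto-x$.

We choose $n$ such that $J_n$ contains the endpoint of $I$ corresponding to $p$.
Then $I_n$ is a symmetric closed interval of $J=[-2,2]$ with an endpoint at
$\pm1$, so $I_n=[-1,1]$. Since this lies in the interior of $J$ and $I$ is
connected, we have $I\subset J_n$. Thus $B=\kk_{[-1,1]}[j]$. Its two ends point
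into $\{y>x^2\}$, so they are the endpoints of the same coorientation of $\alpha$.
\end{proof}

\section{Fronts with one cusp}
\label{sec:onecusp}

\begin{theorem}
\label{thm:onecusp}
Let $\Lambda$ and $C$ be as in Section~\ref{sec:micro}. If there exists a sheaf
$F$ satisfying~\eqref{eq:hyp}, then $C$ has at least three cusps.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:odd} it is enough to rule out the case of exactly one cusp. We
assume that we are in this case and keep the notation of Section~\ref{sec:twist}.

\step(i) Let $\Omega\subset\sph$ be the open disc bounded by $\gamma$ which
contains $z$. We decompose $F|_\Omega$ into indecomposable summands. By
Proposition~\ref{prop:sky} and the uniqueness in Theorem~\ref{thm:bars}, there is
a summand $G$ such that the sheaf $E(G)$ on $\mathopen]-\infty,1\mathclose[$ has a
skyscraper summand at $0$. By~\eqref{eq:morse} both $dq_z$ and $-dq_z$ belong to
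$\SSi(G)$. So $\dSS(G)$ meets both $P$ and $P^a$.

\step(ii) Let us prove that $\dSS(G)\subset P\cup P^a$. The complement of
$P\cup P^a$ in the circle $\Lambda$ consists of two closed arcs, each joining a
point of $\partial P$ to a point of $\partial P^a$. The antipodal map has no fixed
point, so it exchanges these arcs. Hence each of them contains exactly one of the
two cusp points. Let $A$ be one of the arcs, $c$ its cusp point and $p$ one of its
endpoints.

By Lemma~\ref{lem:ends} there is a bar $B$ of $F|_\gamma$ with ends $p$ and
$p'\neq p$. Since $p'$ lies over $\gamma$, it belongs to $A$ or to $A^a$. In the
second case $\{p,p'\}$ would separate $P$ from $P^a$, contradicting~(i) and
Proposition~\ref{prop:disc}. So $p'\in A$. In particular $\{p,p'\}$ is neither
$\partial P$ nor $\partial P^a$, and $B$ is half-closed by
Proposition~\ref{prop:half}.

By Lemma~\ref{lem:ends} the open subarc of $A$ between $p$ and $p'$ contains $c$.
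By Proposition~\ref{prop:disc}, $\dSS(G)$ lies in the other component of
$\Lambda\setminus\{p,p'\}$, the one containing $P$. Hence $\dSS(G)$ does not meet
the closed subarc of $A$ from $p$ to $c$. This holds for both endpoints $p$ of
$A$, so $\dSS(G)\cap A=\emptyset$. The same argument applies to $A^a$.

\step(iii) The closure of $\alpha$ is an embedded arc which meets $\gamma$
transversally at its endpoints. So the pair $(\Omega,\alpha)$ is diffeomorphic to
$(\R\times\R,\{0\}\times\R)$. By~(i), (ii) and Theorem~\ref{thm:SS}~(ii), $G$ is
the inverse image of an indecomposable constructible sheaf $G_0$ on $\R$ with
$\dSS(G_0)=\dT^*_0\R$. By Theorem~\ref{thm:bars}, $G_0$ is a skyscraper, that is,
$G\simeq\kk_\alpha[j]$ for some $j$. Since $L$ is trivial on $\alpha$, we obtain
\[
E(G)\simeq \RR q_*\K_\alpha[j]\simeq(\K_{[0,1[}\oplus\K_{]0,1[})[j].
\]
This sheaf has no skyscraper summand, which contradicts~(i).
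\end{proof}

\section{Proof of the three cusps theorem}
\label{sec:proof}

Let $T$ be an open interval containing $0$. A contact isotopy of $PT^*\sph$
parametrized by $T$ lifts to a Hamiltonian isotopy $(\Phi_t)_{t\in T}$ of
$\dT^*\sph$, with $\Phi_0=\mathrm{id}$, which commutes with the action of
$\R^\times$. Its Hamiltonian satisfies $h_t(x;\rho\xi)=\rho\,h_t(x;\xi)$ for all
$\rho\in\R^\times$. Every Legendrian isotopy of a knot is induced by such an
ambient isotopy. We fix $x_0\in\sph$ and set $\Lambda_0=\dT^*_{x_0}\sph$,
$\Lambda_t=\Phi_t(\Lambda_0)$ and
\[
\Lambda'=\{(p,(t;-h_t(p)));\ t\in T,\ p\in\Lambda_t\}\subset\dT^*(\sph\times T).
\]
This is a closed connected conic Lagrangian submanifold, and
$(\Lambda')^a=\Lambda'$.

\begin{theorem}[{\cite[Proposition~3.12]{GKS12}}]
\label{thm:GKS}
For each $t\in T$, the restriction to $\sph\times\{t\}$ is an equivalence from the
derived category of locally bounded complexes $F'$ on $\sph\times T$ with
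$\dSS(F')\subset\Lambda'$ to the category of $F\in\Derb(\kk_\sph)$ with
$\dSS(F)\subset\Lambda_t$.
\end{theorem}

The slices $\sph\times\{t\}$ are non-characteristic for $\Lambda'$. Moreover
$\Lambda'\to T$ is a submersion whose fiber over $t$ projects diffeomorphically
onto $\Lambda_t$. Under these conditions restriction preserves the microlocal type
of a sheaf~\cite[Corollary~7.5.13]{KS90}. In particular $F'$ is simple at a point
over $t$ if and only if $F'|_{\sph\times\{t\}}$ is simple at the corresponding
point of $\Lambda_t$.

\begin{theorem}
\label{thm:main}
Suppose that the projection $C_t\subset\sph$ of $\Lambda_t$ is a curve whose only
singularities are cusps and double points. Then the number of cusps of $C_t$ is at
least three.
\end{theorem}
\begin{proof}
Let $F'$ be the object given by Theorem~\ref{thm:GKS} whose restriction at time
$0$ is $F_0=\kk_{\{x_0\}}$, and let $F_t$ be its restriction at time $t$. Since
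$\Lambda_t$ is connected, by Theorem~\ref{thm:onecusp} we only have to check that
$F_t$ satisfies~\eqref{eq:hyp}.

\step(a) The sheaf $F_0$ is simple along $\Lambda_0$. Since $\Lambda'$ is
connected, $F'$ is simple along $\Lambda'$. Hence $F_t$ is simple along
$\Lambda_t$, and in particular $\dSS(F_t)=\Lambda_t$.

\step(b) By Theorem~\ref{thm:SS}~(i), the object $F''=\DD(F')[-1]$ satisfies
$\dSS(F'')\subset(\Lambda')^a=\Lambda'$, and its restriction at any time $s$ is
$\DD F_s$. Since $\DD F_0\simeq F_0$, Theorem~\ref{thm:GKS} gives $F''\simeq F'$.
Hence $\DD F_t\simeq F_t$.

\step(c) By Theorem~\ref{thm:GKS} again,
$\Hom(F_t,F_t[1])\simeq\Hom(F_0,F_0[1])=0$.
\end{proof}

\end{document}
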